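\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Main question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nBN}{n_{\mathrm{BN}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Interpolation for arbitrary curves and Castelnuovo's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of general points of $\PP^r$ through which one can pass a curve of degree $d$ and genus $g$ is known when the curve is required to have general moduli. We remove this requirement. For $d \geq 10r$, we find the exact number, taken over all integral curves of degree $d$ and geometric genus $g$, in two ranges: when $r \geq 200$ and $g \leq (1 - 30/r)d$, and when $g \leq c\sqrt{r}\,d$ for an absolute constant $c > 0$. For large $r$, the second range contains the Brill--Noether range and extends far past it. The answer is the largest of three explicit numbers. As $g/d$ grows, it is attained first by nonspecial curves, then by tetragonal curves, and then by curves on the rational scrolls that appear in Castelnuovo's bound.
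\end{abstract}

\tableofcontents

\section{Introduction}

One of the simplest measures of the flexibility of projective curves is the number of general points they can be made to contain. This paper is about the following problem, which is the starting point of the work of Atanasov, Larson, and Yang \cite{ALY}.

\begin{question}
For which $(d,g,r,n)$ does some curve of degree $d$ and genus $g$ contain $n$ general points of $\PP^r$?
\end{question}

By a \emph{curve of degree $d$ and genus $g$} we mean a nondegenerate map $f \colon C \to \PP^r$ of degree $d$, birational onto its image, where $C$ is smooth and connected of genus $g$. Such maps are expected to depend on $(r+1)d - (r-3)(g-1)$ parameters, and each point uses up $r-1$ of them. This suggests that the largest $n$ is
\[
\nBN = \left\lfloor \frac{(r+1)d - (r-3)(g-1)}{r-1} \right\rfloor .
\]

For rational curves this was confirmed by Sacchiero \cite{Sacchiero} and Ran \cite{Ran}. Atanasov, Larson, and Yang proved it for nonspecial curves: if $d \geq g+r$ and $(d,g,r) \neq (5,2,3), (7,2,5)$, then a smooth nonspecial curve passes through $\nBN$ general points, and no more. Larson and Vogt \cite{LV} extended this, with four exceptions in all, to curves of general moduli throughout the Brill--Noether range $(r+1)d \geq rg + r(r+1)$.

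These theorems describe one component of the space of curves. If $d > 2g-2$, it is the only component. Otherwise there can be many more, even when $d \geq g + r$, and they can pass through more than $\nBN$ points. Complete intersections do so \cite{Larson}, and Larson, Vakil, and Vogt give an example of degree $98$ and genus $78$ in $\PP^{23}$ \cite{LVV}. Other special curves have been studied by Perrin \cite{Perrin} in $\PP^3$, and by Landesman and Patel \cite{LP}, who treat linearly normal Castelnuovo curves. The components have not been classified, and as far as we know there has been no conjecture for the answer in the cases where $\nBN$ is wrong.

We show that, in a wide range, only two further families matter. Write
\[
\pi(d,s) = \sum_{j \geq 1} \max\bigl(0,\, d-1-j(s-1)\bigr) = \max_{a \geq 1} \left( (a-1)(d-1) - \binom{a}{2}(s-1) \right)
\]
for Castelnuovo's upper bound on the genus of a curve of degree $d$ in $\PP^s$. Put $e = 2g-2-d$, and define
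\begin{align*}
h_S &= \max\{h : g \leq \pi(d,h-1)\}, & n_S &= \left\lfloor \frac{(r+1)h_S - 7}{r-2} \right\rfloor, \\
h_T &= d-g+2+\left\lfloor \frac{e}{4} \right\rfloor, & n_T &= \left\lfloor \frac{(r+1)h_T - 12}{r-3} \right\rfloor .
\end{align*}
The subscripts stand for \emph{scroll} and \emph{tetragonal}. Every curve is nonspecial if $g < d/2+1$, and there are no curves if $g > \pi(d,r)$, so we exclude these cases.

\begin{theorem}\label{main}
There is an absolute constant $c > 0$ with the following property. Let $r \geq 200$, $d \geq 10r$, and $d/2 + 1 \leq g \leq \pi(d,r)$. Assume that
\[
\text{\rm (a)}\quad g \leq \Bigl(1 - \frac{30}{r}\Bigr)d \qquad \text{or} \qquad \text{\rm (b)}\quad g \leq c\sqrt{r}\,d .
\]
Then there is a curve of degree $d$ and genus $g$ through $n$ general points of $\PP^r$ if and only if
\[
n \leq \max(\nBN,\, n_T,\, n_S).
\]
The curve can be taken to be smoothly embedded if $n \leq \max(\nBN,n_T)$ and $n_S < \max(\nBN,n_T)$, and also if $g = \pi(d,h_S-1)$.
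\end{theorem}

For large $r$, hypothesis (b) holds on the whole Brill--Noether range, and for many $(d,g)$ at which no curve of general moduli exists. Each of the three terms is needed.

\begin{corollary}\label{regimes}
Fix $r \geq 200$. Let $d \to \infty$ and $g/d \to \lambda$ within the range of Theorem~\ref{main}, and let $n$ be the largest number of general points on a curve of degree $d$ and genus $g$. Put $\lambda_0 = \frac12 + \frac{2r-14}{r^2-12r+19}$ and $a = \lceil 2\lambda \rceil + 1$. Then
\[
\frac{n}{d} \longrightarrow
\begin{cases}
\dfrac{(r+1) - (r-3)\lambda}{r-1} & \text{if } \lambda \leq \lambda_0, \\[2ex]
\dfrac{r+1}{r-3} \cdot \dfrac{3-2\lambda}{4} & \text{if } \lambda_0 \leq \lambda \leq \frac12 + \frac3r, \\[2ex]
\dfrac{r+1}{r-2} \cdot \dfrac{2(a-1-\lambda)}{a(a-1)} & \text{if } \lambda \geq \frac12 + \frac3r.
\end{cases}
\]
\end{corollary}

So when $r$ is large, nonspecial curves are optimal on only about half of the range $d \geq g+r$. For example, a nonspecial curve of degree $5000$ and genus $4001$ in $\PP^{200}$ passes through at most $1090$ general points. The maximum over all curves with these invariants is $2031$, and it is attained by a smooth trigonal curve.

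Theorem~\ref{main} does not settle every case of the main question. Some bound on $g/d$ is needed for the formula to hold: an intersection of $r-1$ hypersurfaces of degree $k$ passes through about $k^r/r!$ points, which is eventually more than any fixed multiple of its degree. We have not tried to optimize the constants, and the value of $c$ given by the proof is small.

The main work is the upper bound, which has to cover all components at once. Suppose that a curve passes through more than $n_S$ general points, and put $L = f^*\OO(1)$. A parameter count shows that $h^0(L)$ is close to the largest value allowed by Castelnuovo's bound. This count alone is not sharp, because most of the moduli of the extremal curves only move them inside a fixed scroll. We therefore show that a curve which could beat the bound lies on a scroll of dimension two or three. That scroll contains the points as well, and counting its parameters gives the exact answer.

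\subsection*{Summary}

Section~\ref{S:count} contains the parameter counts. In Section~\ref{S:scrolls} we prove that projections of rational normal scrolls of dimensions two and three pass through the expected number of points. For linearly normal scrolls this is due to Coskun \cite{Coskun} and Landesman \cite{Landesman}; our argument uses Gale duality, which Eisenbud and Popescu \cite{EP} applied to the same problem. In Section~\ref{S:construct} we construct curves on these scrolls and prove the existence half of Theorem~\ref{main}.

The upper bound is organized according to the residual series $|K_C \otimes L^{-1}|$. Section~\ref{S:residual} treats the case in which this series is not birational, which is all that is needed under hypothesis (a). For hypothesis (b), Section~\ref{S:castelnuovo} shows that the remaining curves lie on ruled surfaces. This is a statement in the spirit of the higher Castelnuovo theory of Eisenbud and Harris \cite{EH}, but we need it when the degree is only linear in $h^0(L)$. Our tool is the linear Kneser theorem of Hou, Leung, and Xiang \cite{HLX}; methods of this kind were developed for function fields by Bachoc, Couvreur, and Z\'emor \cite{BCZ, CZ}. Section~\ref{S:end} completes the proof.

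\subsection*{Conventions}

\begin{itemize}
\item We work over $\CC$. Throughout, $r \geq 200$, $d \geq 10r$, and $e \geq 0$.
\item $\PP E$ parameterizes rank one quotients of $E$. A bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one.
\item A linear series is \emph{birational} if the map it defines is birational onto its image. It may have base points.
\item For spaces of sections $X$ and $Y$, we write $XY$ for the span of their products. On an integral curve, $\dim XY \geq \dim X + \dim Y - 1$ if both spaces are nonzero.
\end{itemize}

\section{Counting parameters}\label{S:count}

In this section we record the inequalities on which the upper bound rests. The set of $n$-tuples lying on a curve of degree $d$ and genus $g$ is constructible and defined over $\QQ$. So for the upper bound we may fix points $p_1, \dots, p_n$ whose $rn$ affine coordinates are algebraically independent over $\QQ$, and a curve $f \colon C \to \PP^r$ through them. Put
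\[
L = f^*\OO(1), \qquad M = K_C \otimes L^{-1}, \qquad h = h^0(L), \qquad i = h^0(M).
\]
Then $\deg M = e$. By Riemann--Roch and Castelnuovo's bound,
\begin{equation}\label{RR}
r + 1 \leq h = d-g+1+i = g-e-1+i \leq h_S .
\end{equation}
Taking $a = 3$ in the formula for $\pi$, and using $h_S \geq r+1$, we also have
\begin{equation}\label{hS}
h_S \geq d-g+2+\lfloor e/3 \rfloor \geq h_T \qquad \text{and} \qquad n_S \geq h_S + 3.
\end{equation}

For a curve $B$ with a line bundle $A$, let $w(B,A)$ be the least transcendence degree over $\QQ$ of a field of definition of the pair. Write $w = w(C,L) = w(C,M)$.

\begin{lemma}\label{count}
We have $(r-1)n \leq (r+1)h - 1 + w$. In particular, $n \leq \nBN$ if $w + (r+1)i \leq 4g-3$.
\end{lemma}

\begin{proof}
Given $(C,L)$, the map $f$ depends on $(r+1)h-1$ parameters, and $n$ points of $C$ depend on $n$ more. Hence $rn \leq w + (r+1)h - 1 + n$. The second claim follows from \eqref{RR}, since the numerator of $\nBN$ equals $(r+1)(d-g+1) + 4g-4$.
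\end{proof}

\begin{lemma}\label{plane}
If $B$ has genus $\gamma \geq 1$ and $|A|$ is birational of degree $b$, then $w(B,A) \leq 3b + \gamma - 9$.
\end{lemma}

\begin{proof}
Each base point contributes at most one parameter, so assume there are none. A general net in $|A|$ maps $B$ birationally onto a plane curve. Integral plane curves of degree $b$ and geometric genus $\gamma$ depend on at most $3b+\gamma-1$ parameters \cite{Zariski}. As they are not rational, $\mathrm{PGL}_3$ acts on them with finite stabilizers.
\end{proof}

\begin{lemma}\label{envelope}
Let $\varphi \colon C \to B$ be a finite map to a smooth curve of genus $\gamma$. Let $E \subseteq \varphi_*L$ be a subsheaf of rank $m \leq 3$ which contains the $r+1$ sections defining $f$ and is generically generated by them. Then
\[
(r-m)n \leq (r+1)h + (m^2+3)(\gamma-1).
\]
If $m = 2$ and $H^1(E) \neq 0$, then moreover $(r-2)n \leq (r+1)h + 10(\gamma-1) - \deg E$.
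\end{lemma}

\begin{proof}
The stack of pairs $(B,E)$ has dimension $3(\gamma-1) + m^2(\gamma-1)$, for every $\gamma \geq 0$. Restrict to the locus where $h^0(E)$ takes its given value, which is at most $h$. Adding $r+1$ sections of $E$ and $n$ points of $\PP E$ raises the dimension by at most $(r+1)h + mn$.

The map $f$ factors through $\PP E$, so it gives a point of the resulting stack from which $p_1, \dots, p_n$ can be recovered. This point has finitely many automorphisms, because the sections generically generate $E$ and define a nonconstant map from $B$ to a Grassmannian. So the dimension of the stack is at least $rn$, which is the first inequality.

If $m = 2$ and $H^1(E) \neq 0$, there is a nonzero map $E \to K_B$. Hence $E$ is an extension of line bundles $0 \to E_1 \to E \to E_2 \to 0$ with $\deg E_2 \leq 2\gamma-2$. The stack of curves with such an extension has dimension
\[
5(\gamma-1) - \chi(E_1 \otimes E_2^{-1}) = 6(\gamma-1) + 2\deg E_2 - \deg E \leq 10(\gamma-1) - \deg E,
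\]
and the same argument applies.
\end{proof}

\section{Interpolation for rational scrolls}\label{S:scrolls}

The goal of this section is to show that Lemma~\ref{envelope} is sharp for scrolls over $\PP^1$. The letters $h$ and $n$ now refer to the scroll.

\begin{proposition}\label{scrolls}
Let $E$ be the balanced bundle on $\PP^1$ of rank $m \in \{2,3\}$ with $h^0(E) = h \geq r+1$, and put
\[
n = \left\lfloor \frac{(r+1)h - m^2 - 3}{r-m} \right\rfloor .
\]
If $m = 3$, assume that $n \geq h+12$. Then the evaluation map $H^0(E)^{r+1} \times (\PP E)^n \dashrightarrow (\PP^r)^n$ is dominant.
\end{proposition}

Put $q = n-h$. Then $q \geq 3$, and the definition of $n$ gives
\begin{equation}\label{budget}
(r+1)q \leq (m+1)n - m^2 - 3.
\end{equation}

We first translate the problem into linear algebra. In doing so we keep $q$ fixed, but allow any $n \geq q+m$ and any number $s$ of sections in place of $r+1$. Write $q = q_1 + \dots + q_m$, with the $q_l$ as equal as possible, and let $Q = \bigoplus_l \CC[t]_{< q_l}$. For $t \in \CC$ and $a \in \CC^m$, define $y(t,a) \in Q^\vee$ by $\psi \mapsto \sum_l a_l \psi_l(t)$.

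\begin{definition}
Let $\Sigma_{s,n}$ be the variety of $n$-tuples of elements $(t_j,a_j,c_j,v_j) \in \CC \times \CC^m \times \CC \times \CC^s$ such that the $t_j$ are distinct, the vectors $c_j\, y(t_j,a_j)$ span $Q^\vee$, and
\begin{equation}\label{gale}
\sum_j c_j\, v_j \otimes y(t_j,a_j) = 0 .
\end{equation}
To a point of $\Sigma_{s,n}$ we attach the space $W$ of all $\psi = (\psi_1, \dots, \psi_m)$, with $\psi_l \in \CC^s[t]_{<q_l}$, such that
\begin{equation}\label{conditions}
\langle v_j, \psi_l(t_j) \rangle = 0 \ \text{ for all } j, l, \qquad \text{and} \qquad \sum_l a_{jl} \langle v_j, \psi_l'(t_j) \rangle = 0 \ \text{ for all } j.
\end{equation}
\end{definition}

The variety $\Sigma_{s,n}$ is a vector bundle over an open subset of the space of $(t_j,a_j,c_j)$. So it is irreducible, and $\dim W$ is smallest at its general point.

\begin{lemma}\label{dual}
Let $E$ be balanced of rank $m$ with $h^0(E) = n-q$. Let $Y \subseteq (\CC^s)^n$ be the closure of the set of tuples obtained by evaluating $s$ sections of $E$ on $n$ points of the total space of $E^\vee$. At a general point of $\Sigma_{s,n}$, we have $\dim W = \codim Y$.
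\end{lemma}

\begin{proof}
After rescaling the $a_j$, we may work on the locus $\Sigma_1$ where every $c_j$ equals $1$. Given $(t_j,a_j)$, enlarge $\bigoplus_l \OO(-q_l-1)$ by allowing a simple pole at each $t_j$ with residue proportional to $a_j$. The sections of the new bundle are the sums $\sum_j u_j a_j/(t-t_j)$ whose $l$-th entry vanishes to order at least $q_l+1$ at infinity. This condition says exactly that $\sum_j u_j\, y(t_j,a_j) = 0$. The coefficient $u_j$ is the value of the section on a covector at $t_j$. Thus a solution $(v_j)$ of \eqref{gale} records the values of $s$ sections on $n$ covectors.

For general $a_j$ the new bundle is balanced, as we see by specializing the $a_j$ to coordinate vectors. So it is isomorphic to $E$. Conversely, the same specialization shows that the kernel of $n$ general covectors on $E$ is $\bigoplus_l \OO(-q_l-1)$. Hence the projection $\Sigma_1 \to (\CC^s)^n$ has dense image in $Y$.

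We have $\dim \Sigma_1 = (m+1)n + s(n-q)$. By generic smoothness, the derivative of \eqref{gale} with respect to the $(m+1)n$ variables $(t_j,a_j)$ has kernel of dimension $\dim \Sigma_1 - \dim Y$. Its image in $\CC^s \otimes Q^\vee$ therefore has dimension $\dim Y - s(n-q)$. The annihilator of this image is $W$, so $\dim W = sn - \dim Y$.
\end{proof}

\begin{lemma}\label{double}
Let $b \geq 2$ and $k \leq Rb/2$. For $k$ general pairs $(v_j,t_j) \in \CC^R \times \CC$, asking $\langle v_j, \psi \rangle$ to have a double zero at $t_j$ imposes $2k$ independent conditions on $\psi \in \CC^R[t]_{<b}$.
\end{lemma}

\begin{proof}
It suffices to give one independent configuration with $k = \lfloor Rb/2 \rfloor$, in which the $t_j$ need not be distinct. If $b$ is even, impose $b/2$ double zeros on each coordinate.

If $b$ is odd, group the coordinates in pairs, and impose $(b-1)/2$ double zeros on a leftover coordinate. On both members of a pair, impose the same $(b-3)/2$ double zeros. What remains is a fixed factor times two quadratics $\psi_1$ and $\psi_2$. Now ask $\psi_1$, $\psi_2$, and $\psi_1+\psi_2$ to have double zeros at three new points $t_1$, $t_2$, and $t_3$ respectively. The three squares $(t-t_j)^2$ are independent, so this forces $\psi_1 = \psi_2 = 0$.
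\end{proof}

\begin{proof}[Proof of Proposition~\ref{scrolls}]
By Lemma~\ref{dual}, it is enough to find one point of $\Sigma_{r+1,n}$ with $W = 0$. We will start from a general point of a smaller variety $\Sigma_{s,n_0}$, embed $\CC^s$ in $\CC^{r+1}$, and add $n-n_0$ entries with $c_j = 0$. These new entries do not appear in \eqref{gale}, so their $t_j$, $a_j$, and $v_j$ can be chosen freely.

We use the known facts that a rational normal surface scroll passes through $r+4$ general points of $\PP^r$, and that a cubic scroll passes through $9$ general points of $\PP^4$ \cite{Coskun, Landesman}. If $m = 2$ and $q = 3$, the first fact says that $W = 0$ already for $s = r+1$ and $n_0 = r+4$.

In the other cases, take $s = m+3$ and $n_0 = q+s$, and call the resulting space $W_0$. For $m = 2$, the scrolls are cubic scrolls in $\PP^4$. They form a family of dimension $18$, so by the second fact $n_0 \geq 9$ general points on one of them determine it up to finitely many choices. For $m = 3$, the scrolls are Segre threefolds in $\PP^5$. They form a family of dimension $24$, are cut out by quadrics, and impose $18$ conditions on quadrics. So $n_0 \geq 18$ general points on one of them determine it. Lemma~\ref{dual} now gives
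\[
\dim W_0 = 2n_0 - 18 = 2q-8 \quad (m = 2), \qquad \dim W_0 = 2n_0 - 24 = 2q - 12 \quad (m = 3).
\]

Put $R = r+1-s \geq 195$. The new entries must cut $W_0 \oplus (\CC^R \otimes Q)$ down to zero. Let $W_l$ consist of the components $\psi_l$ of those elements of this space for which $\psi_1 = \dots = \psi_{l-1} = 0$, and let $D_l = \dim W_l$. Then $W_l$ contains $\CC^R[t]_{<q_l}$, and
\[
Rq_l \leq D_l \leq Rq_l + 2q, \qquad Rq \leq \sum_l D_l = \dim W_0 + Rq \leq (R+2)q .
\]
Put $\nu = \lceil \sum_l D_l/(m+1) \rceil$. Inequality \eqref{budget} is equivalent to $\nu \leq n-n_0$, and we will use only $\nu$ of the new entries.

The ratio $q_l/q$ lies in $[2/5,3/5]$ if $m = 2$, and in $[2/7,5/13]$ if $m = 3$. In both cases,
\[
\frac{(R+2)q}{m+1} \leq Rq_l \qquad \text{and} \qquad \frac{Rq_l}{2} + 2q \leq \frac{Rq}{m+1}.
\]
So the integers $k_l = D_l - \nu$ satisfy $0 \leq k_l \leq Rq_l/2$. They also satisfy $\sum_l k_l \leq \nu$. Choose disjoint sets of $k_1, \dots, k_m$ indices among our $\nu$, and on the $l$-th set let $a_j$ be the $l$-th coordinate vector. Choose all the $t_j$ and $v_j$ generally.

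The conditions \eqref{conditions} then impose $k_l$ double zeros and $\nu-k_l$ simple zeros on $\psi_l$. By Lemma~\ref{double}, the double zeros cut $W_l$ down to dimension $D_l - 2k_l = \nu - k_l$. Each general simple zero lowers the dimension of a nonzero space by one, so nothing is left. Applying this for $l = 1, \dots, m$ in turn gives $W = 0$.
\end{proof}

\section{Curves through many points}\label{S:construct}

We now prove the existence half of Theorem~\ref{main}, treating its three terms one at a time. On a scroll, $\xi$ denotes the hyperplane class and $\mathfrak{f}$ the class of a fiber.

\begin{proposition}\label{existS}
Some curve of degree $d$ and genus $g$ passes through $n_S$ general points. It can be taken to be smoothly embedded if $g = \pi(d,h_S-1)$.
\end{proposition}

\begin{proof}
Let $S$ be the balanced surface scroll of degree $\sigma = h_S - 2$, and put $a = \lfloor (d-1)/\sigma \rfloor + 1$. If $d-1 < 2\sigma$, then $g \leq d-1-\sigma < d/2$, contrary to $e \geq 0$. So $a \geq 3$, and $g \geq d/2+1$ gives $g \geq h_S$.

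The class $D = a\xi + (d-a\sigma)\mathfrak{f}$ is very ample, of degree $d$ and arithmetic genus $\pi(d,h_S-1) \geq g$. For every genus from $0$ to $p_a(D)$, the integral nodal curves of that geometric genus in $|D|$ form a nonempty family of the expected dimension \cite{Tannenbaum}. (They are obtained by smoothing nodes of a union of sections and fibers.) For genus $g$, this dimension is
\[
-K_S \cdot D + g - 1 = 2d - a(\sigma-2) + g - 1 \geq \sigma + g + 7 \geq 2h_S \geq n_S .
\]
Hence these curves pass through $n_S$ general points of $S$. A general choice of $r+1$ sections embeds $S$ in $\PP^r$, and Proposition~\ref{scrolls} shows that the images of the points are general.
\end{proof}

\begin{proposition}\label{existT}
If $n_T > \max(\nBN,n_S)$, then a smooth tetragonal curve of degree $d$ and genus $g$ passes through $n_T$ general points.
\end{proposition}

\begin{proof}
Write $n = n_T = h_T + q$, and $e = 4j+t$ with $0 \leq t \leq 3$. Then $d/2 - e/4 \leq h_T \leq d/2+1 \leq g$. We claim that
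\[
12 \leq q \leq 3j+3 .
\]
If $q \leq 11$, then $h_T < 3r$, so $e > 8r$. By \eqref{hS} this gives $h_S > h_T + 11$, and hence $n_S > n_T$. If $q > 3j+3$, we use $(r+1)q \leq 4n$ and $g \geq h_T \geq 0.98\,n$ to get
\[
(r+1)(q+j+1) \leq \tfrac{16}{3}\, n \leq 2n + 4g-4 .
\]
Since $d-g+1 = n - (q+j+1)$, this says that $n \leq \nBN$. The claim follows. Note that $q \geq 12$ implies $h_T \geq r+1$.

Let $X$ be the balanced threefold scroll of degree $\sigma = h_T + t - 3$. Write $\sigma - 2 - j = b_1 + b_2$ with $|b_1-b_2| \leq 1$. The classes $D_l = 2\xi - b_l \mathfrak{f}$ are very ample. Let $C$ be a general complete intersection of type $(D_1,D_2)$. It has degree $4\sigma - 2(b_1+b_2) = d+t$ and canonical class $\xi + j\mathfrak{f}$, so it has genus $g$.

We have $h^0(D_l) = 4\sigma + 6 - 6b_l \geq \sigma + 3j + 9$. By the Koszul complex, at most three independent sections of $D_l$ vanish on $C$. So the restriction of $H^0(D_l)$ to $C$ has dimension at least $\sigma+3j+6 \geq n+t$. It follows that $H^0(D_1) \oplus H^0(D_2)$ surjects onto the fibers of $N_{C/X}$ at $n+t$ general points of $C$. Therefore these curves pass through $n+t$ general points of $X$.

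Project from $t$ of the points. This replaces $X$ by the balanced scroll $X'$ with $h_T$ sections, on which the other $n$ points are general, and it lowers the degree of $C$ to $d$. Each center of projection lies in a fiber which meets $C$ transversely in four points, no three collinear. So $C$ embeds in $X'$. We conclude by Proposition~\ref{scrolls}.
\end{proof}

\begin{proposition}\label{existBN}
If $\nBN > n_S$, then a smooth nonspecial curve of degree $d$ and genus $g$ passes through $\nBN$ general points.
\end{proposition}

\begin{proof}
By \cite{ALY}, it is enough to show that $d \geq g+r$. Otherwise $\nBN \leq r + 4d/(r-1) < d/8$. But $\nBN > 0$ forces $g \leq 1.1\,d$, and then \eqref{hS} gives $n_S \geq (2d-g)/3 \geq 0.3\,d$.
\end{proof}

\section{The residual series}\label{S:residual}

We return to the setting of Section~\ref{S:count} and begin the proof of the upper bound. \emph{Assume that $n > n_S$.} In particular $n \geq h+4$, by \eqref{RR} and \eqref{hS}.

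\begin{proposition}\label{composed}
If $|M|$ is not birational, then $n \leq \max(\nBN,n_T)$.
\end{proposition}

\begin{proof}
If $i = 0$, then $w \leq 4g-3$. If $i = 1$, then $M$ is effective, so $w \leq 3g-3+e = 4g-3-h$. In both cases Lemma~\ref{count} gives $n \leq \nBN$.

Suppose that $i \geq 2$. Let $B$ be the normalization of the image of $C$ under $|M|$, of genus $\gamma$, and let $\varphi \colon C \to B$ be the induced map, of degree $k \geq 2$. Then $M = \varphi^*A(\Delta)$, where $\Delta$ is effective and $|A|$ is birational, of degree $b$, with $h^0(A) = i$. We have $e = kb + \deg \Delta$.

The pair $(C,M)$ is determined up to finitely many choices by $(B,A)$, the branch points of $\varphi$, and $\Delta$. If $\gamma = 0$, this gives $w \leq 2g+2k-5+\deg\Delta$. If $\gamma \geq 1$, Lemma~\ref{plane} gives $w \leq (3b+\gamma-9) + (2g-2-k(2\gamma-2)) + \deg\Delta$. In either case,
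\begin{equation}\label{wbound}
w \leq 2g + 2e - 3\gamma - 5 .
\end{equation}
If $e \leq 15$, then $i \leq 8$ by Clifford's theorem. Since $2g > 10r$, we get $w + (r+1)i \leq 4g-3$, and so $n \leq \nBN$. Assume from now on that $e \geq 16$.

Combining Lemma~\ref{count}, \eqref{wbound}, and $n \geq h+4 \geq g-e+5$, we find $(r-3)n \leq (r+1)h + 4e - 3\gamma - 16$. Therefore
\begin{equation}\label{criterion}
4e - 3\gamma \leq (r+1)(h_T - h) \quad \Longrightarrow \quad n \leq n_T .
\end{equation}
Here $h_T - h = \lfloor e/4 \rfloor - (i-1)$.

Let $E \subseteq \varphi_*L$ be generated by the sections defining $f$, and let $m$ be its rank. Since $f$ is birational, $2 \leq m \leq k$. If $A$ is special, then $b \geq 2(i-1)$ by Clifford's theorem. If $A$ is nonspecial, then $b = i-1+\gamma$, and we also have $m \leq k-1$. Indeed, the trace gives a nonzero map $\varphi_*L \to K_B \otimes A^{-1}$, and its target has no sections. We now distinguish three cases.

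\medskip\noindent\emph{Case 1: $e \geq 5(i-1)$.} Here
\[
h_T - h \geq \lfloor e/4 \rfloor - \lfloor e/5 \rfloor \geq \max\Bigl(1, \frac{e-15}{20}\Bigr) \geq \frac{e}{35},
\]
so \eqref{criterion} applies.

\medskip\noindent\emph{Case 2: $k = 2$.} Then $m = 2$ and $A$ is special, so $e \geq 4(i-1)$ and $h \leq h_T$. If $3\gamma \geq 4e$, then \eqref{criterion} applies. Otherwise $7\gamma < 10e$, while \eqref{hS} gives
\[
h_S - h \geq \lfloor e/3 \rfloor - \lfloor e/4 \rfloor \geq \max\Bigl(1, \frac{e-8}{12}\Bigr) \geq \frac{e}{20}.
\]
So $7\gamma \leq (r+1)(h_S-h)$. Lemma~\ref{envelope} then gives $n \leq n_S$, contrary to our assumption.

\medskip\noindent\emph{Case 3: $k \geq 3$ and $e < 5(i-1)$.} Then $A$ is nonspecial, $k \leq 4$, and $i-1+\gamma \leq \lfloor e/k \rfloor$. By \eqref{hS}, $h + \gamma \leq h_S$. If $m = 2$, Lemma~\ref{envelope} again gives $n \leq n_S$. So $m = 3$ and $k = 4$. Then $h + \gamma \leq h_T$, and Lemma~\ref{envelope} gives $n \leq n_T$.
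\end{proof}

\begin{proposition}\label{birational}
Suppose that $|M|$ is birational, and put $\alpha = h_S - h$. Then
\[
(r+1)\alpha \leq 4e \qquad \text{and} \qquad g \geq d - 6\alpha - 5 .
\]
\end{proposition}

\begin{proof}
Since $n > n_S$, we have $(r-2)n \geq (r+1)h_S - 6$. Comparing with Lemma~\ref{count} gives $(r+1)\alpha \leq w - n + 5$. Now $w \leq 3e+g-9$ by Lemma~\ref{plane}, and $n \geq g-e$. This proves the first inequality.

By \eqref{RR} and \eqref{hS}, we have $i - 2 \geq (e-5)/3 - \alpha$. Castelnuovo's bound for $|M|$ therefore gives
\[
g \leq \sum_{j \geq 1} \max\left(0,\ e - 1 - j\Bigl(\frac{e-5}{3} - \alpha\Bigr)\right).
\]
We have $\alpha \leq e/50$, and $e > 40$ because $\binom{e-1}{2} \geq g > 1000$. So exactly the first three terms are positive, and $g \leq e + 6\alpha + 7$. This is the second inequality.
\end{proof}

\section{Curves near Castelnuovo's bound}\label{S:castelnuovo}

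In this section we show that the curves left over in Proposition~\ref{birational} lie on ruled surfaces. The general points play no role here. We will have a positive integer $u$ which is small compared to $h$. The notation $O(u)$ means a quantity bounded in absolute value by an absolute multiple of $u$. The constant $\varepsilon$ below is chosen last, to be small in terms of these multiples.

\begin{definition}
A line bundle $L$ on $C$ is \emph{ruled} if there is a map $\varphi \colon C \to B$ of degree at least $3$, with $B$ of genus $O(u)$, such that $H^0(L)$ generates a subsheaf $E \subseteq \varphi_*L$ of rank $2$.
\end{definition}

In this situation a general section $\ell$ of $E$ vanishes nowhere, and gives an inclusion $H^0(L)/\CC\ell \subseteq H^0(\det E)$. So $\deg E \geq h^0(L) - 2$. If $|L|$ is birational, then $C$ maps birationally onto a curve in $\PP E$. Writing $a = \deg \varphi$ and $\gamma$ for the genus of $B$, adjunction gives
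\begin{equation}\label{adjunction}
g \leq (a-1)(\deg L - 1) - \binom{a}{2}\deg E + a\gamma .
\end{equation}

\begin{proposition}\label{structure}
There is an absolute constant $\varepsilon > 0$ with the following property. Let $L$ be a base point free line bundle of degree $d$, with $h^0(L) = h$, on a smooth curve $C$ of genus $g$. Suppose that $|L|$ and $|K_C \otimes L^{-1}|$ are birational, and that
\[
g > \pi(d,h+u-1) \qquad \text{and} \qquad g \geq d - 6u
\]
for an integer $u$ with $1 \leq u \leq \varepsilon h$. Then $L$ is ruled.
\end{proposition}

Put $U = H^0(L)$ and $N = h-2$. Let $\ell \in U$ be general, with divisor $\Gamma$. We use two standard consequences of the uniform position principle \cite[Chapter III]{ACGH}, \cite{EH}. First, if a fixed linear series has rank $\beta$ on $\Gamma$, then any $\beta$ points of $\Gamma$ impose independent conditions on it. Second, the ranks $\beta_j$ of $H^0(L^j)$ on $\Gamma$ satisfy
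\[
\beta_1 = N+1, \qquad \beta_{j+k} \geq \min(d,\ \beta_j + \beta_k - 1).
\]
The restriction sequences for $\Gamma$ also give $g = \sum_{j \geq 1} (d-\beta_j)$.

\begin{lemma}\label{numerics}
Under the hypotheses of Proposition~\ref{structure}, we have $d \geq 3N+2-6u$ and $2N+1 \leq \beta_2 \leq 2N+3u$. In particular, $h^0(L^2) = h + \beta_2 = 3h + O(u)$.
\end{lemma}

\begin{proof}
If $d-1 \leq 3N$, then $d - 6u \leq g \leq \max(d-1-N,\ 2d-2-3N)$. The first entry is less than $d-6u$, so $d \geq 3N+2-6u$ in all cases. The lower bound on $\beta_2$ follows.

Suppose that $\beta_2 \geq 2N+1+3u$. Then $\beta_j \geq \min(d,\ j(N+u)+1)$ for all $j \geq 2$. Compare $g = \sum_j (d-\beta_j)$ term by term with
\[
\pi(d,h+u-1) = \sum_{j \geq 1} \max\bigl(0,\ d-1-j(N+u)\bigr).
\]
The first term of $g$ is larger by $u$, the second is smaller by at least $u$, and the others are no larger. So $g \leq \pi(d,h+u-1)$, a contradiction.
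\end{proof}

Let $F = \CC(C)$. Using a rational trivialization, we view spaces of sections as subspaces of $F$. The \emph{rank} of a subspace over a subfield is the dimension of its span over that subfield.

The next lemma produces a pencil whose fibers impose few conditions on $U$. Its proof starts like the proof of Castelnuovo's lemma on points and rational normal curves. It then uses an extension of line bundles with many sections, in the manner of Green and Lazarsfeld \cite{GL}.

\begin{lemma}\label{pencil}
Under the hypotheses of Proposition~\ref{structure}, there is a nonconstant $y \in F$ such that $U$ has rank $O(u)$ over $\CC(y)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a function on $\Gamma$.} Trivialize $L$ along $\Gamma$, and let $A \subset \CC^\Gamma$ be the image of $U$. It has dimension $N+1$. A nonzero element of $A$ has at most $N$ zeros, and a nonzero element of $A^2$ has fewer than $2N+3u$ zeros.

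Choose $Z \subset \Gamma$ with $N-1$ points. The elements of $A$ vanishing on $Z$ form a pencil. Let $a, a'$ be a general basis of it; then $a'/a$ is defined and injective on $\Gamma \smallsetminus Z$. The spaces $aA$ and $a'A$ have dimension $N+1$, and both lie in the subspace of $A^2$ vanishing on $Z$, which has dimension at most $N+1+3u$. So the set of $v \in A$ such that
\[
a'v = av' \quad \text{for some (unique) } v' \in A
\]
is a subspace of codimension at most $3u$. Let $A_0$ consist of those $v$ in it which also vanish at $9u$ chosen points of $Z$.

For $v_1, v_2 \in A_0$, the element $v_1v_2' - v_2v_1'$ of $A^2$ vanishes on $\Gamma \smallsetminus Z$ and at the chosen points. These are more than $2N+3u$ points, so it is zero. Hence at each point of $\Gamma$, the values of the pairs $(v,v')$, for $v \in A_0$, lie on a single line through the origin. For general $\lambda \in \CC$ there is therefore an $x \in \CC^\Gamma$ with $x(v+\lambda v') = v'$ for all $v \in A_0$, and with $x = a'/(a+\lambda a')$ on $\Gamma \smallsetminus Z$. The map $v \mapsto v + \lambda v'$ is injective, as we see by restricting to $\Gamma \smallsetminus Z$. Thus $x$ is injective on $\Gamma \smallsetminus Z$, and
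\[
U_1 = \{s \in U : x \cdot s|_\Gamma \in A\}
\]
has codimension at most $12u$ in $U$.

\medskip\noindent\emph{Step 2: a factorization of $L$.} The sequence $0 \to L^{-1} \to \OO_C \to \OO_\Gamma \to 0$ sends $x$ to a class in $H^1(L^{-1})$. Let
\[
0 \to \OO_C \to V \to L \to 0
\]
be the corresponding extension. The sections of $L$ that lift to $V$ are exactly those in $U_1$, so $h^0(V) \geq h+1-12u$. The Grassmannian of two-dimensional subspaces of $H^0(V)$ has dimension at least $h$. So the kernel of $\bigwedge^2 H^0(V) \to U$ contains a nonzero decomposable vector. This gives a line subbundle $P_1 \subset V$ with $h^0(P_1) \geq 2$. It maps nontrivially to $L$, so $P_1 = L(-D)$ for an effective divisor $D$, and the quotient is $P_2 = \OO_C(D)$.

We claim that $h^0(P_2) \geq 2$. Otherwise $H^0(V) = H^0(\OO_C) \oplus H^0(P_1)$, so every element of $U_1$ vanishes on $D$. Since $\ell \in U_1$, we get $D \subseteq \Gamma$. Since $\dim U_1 \geq 2$, we get $\deg D \leq N$. The extension splits over $L(-D)$, which means that $x$ is constant on $\Gamma \smallsetminus D$. But $\Gamma \smallsetminus (D \cup Z)$ has at least two points, and $x$ separates them. This proves the claim.

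\medskip\noindent\emph{Step 3: the function $y$.} Let $X_1$ and $X_2$ be the spaces $H^0(P_1)$ and $H^0(P_2)$, ordered so that their dimensions satisfy $2 \leq h_1 \leq h_2$. Then $X_1X_2 \subseteq U$ and $h_1 + h_2 \geq h - 12u$. Choose independent $s, s' \in X_1$ vanishing at $h_1-2$ general points, and put $y = s'/s$. Then
\[
\dim (sX_2 + s'X_2) \leq h - h_1 + 2 \leq h_2 + 12u + 2 .
\]
So $X_2' = \{v \in X_2 : yv \in X_2\}$ has codimension $O(u)$ in $X_2$. In particular it is nonzero. Hence $U' = X_1X_2'$ has codimension $O(u)$ in $U$, and $yU' \subseteq U$. As $v$ runs through a basis of $U'$, the elements $yv \otimes 1 - v \otimes y$ of $U \otimes \CC(y)$ are independent and map to zero in $F$. The rank of $U$ over $\CC(y)$ is therefore at most $\codim U'$.
\end{proof}

The next two lemmas will be applied both to $L$ and to $K_C \otimes L^{-1}$. In them, $L$ is any line bundle on $C$, with $U = H^0(L)$ of dimension $h$ and with $u/h$ small, which satisfies
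\begin{equation}\label{small}
|L| \text{ is birational}, \qquad h^0(L^2) \leq 3h + O(u), \qquad h^1(L) \geq h/2 .
\end{equation}
We call a subspace of $F$ \emph{narrow} if it has rank at most one over some proper subfield of $F$.

\begin{lemma}\label{tworules}
Assume \eqref{small}. Then $L$ is ruled in each of the following cases:
\begin{enumerate}
\item[\rm (i)] $U$ has rank $2$ over a subfield of $F$ of finite index at least $3$;
\item[\rm (ii)] $U$ contains a narrow subspace of codimension $O(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make an observation. Let $X$ be a birational series on a curve $B$, of dimension $x = h + O(u)$, with $\dim X^2 \leq 2x + O(u)$. Then $B$ has genus $O(u)$. Indeed, let $\sigma$ be the degree of the moving part of $X$. Restricting to a general divisor of the series gives $\dim X^2 \geq x + \min(\sigma, 2x-3)$, so $\sigma \leq x + O(u)$. By Clifford's theorem the moving part is nonspecial, and so the genus is at most $\sigma + 1 - x$.

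(i) Let $\varphi \colon C \to B$ correspond to the subfield, and let $E \subseteq \varphi_*L$ be generated by $U$. Replacing $B$ by the normalization of its image in the Grassmannian of lines in $\PP^{h-1}$, we may assume that $B$ maps birationally to the Grassmannian. The image of $\PP E$ in $\PP^{h-1}$ is a surface other than a plane or a quadric, so only one line on it passes through its general point. Hence $\PP E$ maps birationally onto this surface. For general $\ell \in U$, the series $X = U/\CC\ell \subseteq H^0(\det E)$ maps $B$ onto a general hyperplane section, and so it is birational.

After scaling, the span of $U$ over $\CC(B)$ is $\langle 1,z \rangle$, where $z$ generates $F$ over $\CC(B)$. As $z$ has degree at least $3$, the map $\Sym^2 E \to \varphi_*L^2$ is injective. The quotient map $\Sym^2 E \to (\det E)^2$ sends $U^2$ onto $X^2$ and kills $\ell U$. Thus
\begin{equation}\label{square}
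\dim U^2 \geq \dim U + \dim X^2 .
\end{equation}
By \eqref{small} and the observation, $B$ has genus $O(u)$.

(ii) Let $X \subseteq U$ be the narrow subspace, and let $\CC(B)$ be the field generated by the ratios of its elements. Let $\rho \geq 2$ be the rank of $U$ over $\CC(B)$. Then
\[
\dim U^2 \geq \dim X^2 + (\rho-1)\dim X .
\]
By \eqref{small}, $\rho = 2$ and $\dim X^2 \leq 2\dim X + O(u)$. So the genus $\gamma$ of $B$ is $O(u)$. If $\varphi \colon C \to B$ had degree $2$, then $\varphi_*L$ would be generically generated by its sections, and $h^1(L) \leq 2\gamma$. This contradicts \eqref{small}. So the degree is at least $3$.
\end{proof}

We will use Kneser's theorem in the following form \cite{HLX}. Let $X$ and $Y$ be nonzero subspaces of a finite separable field extension, and let $F'$ be the subfield of elements that multiply $XY$ into itself. Then
\begin{equation}\label{kneser}
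\dim XY \geq \dim XF' + \dim YF' - \dim F' .
\end{equation}

\begin{lemma}\label{path}
Assume \eqref{small}. Suppose that $U$ has rank $m = O(u)$ over $\CC(y)$, where $y$ has degree at least $2m$. Then $L$ is ruled.
\end{lemma}

\begin{proof}
We may assume that we are not in case (i) of Lemma~\ref{tworules}. Split $y_*L$ into line bundles. For $t \geq 0$, let $U_t \subseteq F$ be the generic fiber of the sum of the summands of degree at least $t$, and let $m_t$ be its dimension over $\CC(y)$. Then $m = m_0 \geq m_1 \geq \cdots$, and $\sum_t m_t = h$. Let $T$ be the last index with $m_T > 0$, and let $t_0$ be the first index for which $U_{t_0}$ is narrow. We have $1 \leq t_0 \leq T+1$.

Write $p(s,t)$ for the dimension of $U_sU_t$ over $\CC(y)$. We claim that for $t \leq T$,
\begin{align}
p(s,t) &\geq m_t + m_s/2 && \text{if } s < t_0, \label{p1} \\
p(0,t) &\geq m_t + 2m/3, \label{p2} \\
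p(s,t) &\geq 2m_t && \text{if } s < t_0 \leq t. \label{p3}
\end{align}
The first two are clear if $U_sU_t = F$. Otherwise the stabilizer $F'$ of this product is a proper subfield. Since $s < t_0$, the space $U_s$ has rank at least $2$ over $F'$, and \eqref{kneser} gives \eqref{p1}. The product is then a proper $F'$-subspace of rank at least $2$, so $F'$ has index at least $3$. As we are not in case (i), $U_0$ has rank at least $3$ over $F'$, and \eqref{kneser} gives \eqref{p2}. For \eqref{p3}, note that $U_t$ has rank one over a proper subfield, over which $U_s$ contains two independent elements.

The product $U_sU_t$ lies in the generic fiber of the summands of $y_*L^2$ of degree at least $s+t$. So $h^0(L^2) \geq \sum p(s,t)$ for any set of pairs whose sums $s+t$ are distinct. Fix $\tau < t_0$, and use the following pairs:
\[
\begin{array}{lll}
\text{pairs} & \text{range} & \text{lower bound for each } t \\ \hline
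(0,t) & 0 \leq t \leq \tau & m_t + 2m/3 \\
(t,\tau) & 1 \leq t \leq \tau & m_t + m_\tau/2 \\
(t-1,t) \text{ and } (t,t) & \tau < t < t_0 & 3m_t \\
(t_0-1,t) \text{ and } (t,T) & t_0 \leq t \leq T & 3m_t .
\end{array}
\]
They form a monotone lattice path from $(0,0)$ to $(T,T)$. Adding the bounds gives
\[
h^0(L^2) \geq 3h - \frac{3m}{2} + \sum_{t=0}^{\tau} \Bigl( \frac{2m}{3} + \frac{m_\tau}{2} - m_t \Bigr).
\]
By \eqref{small}, the last sum is at most some $v = O(u)$, independent of $\tau$. We may take $v \geq m$. Put $b = \lceil 100v/m \rceil$, and let $\mu_\tau$ be the average of $m_0, \dots, m_\tau$. Then
\[
\mu_\tau \geq 0.65\,m + m_\tau/2 \qquad \text{whenever } b-1 \leq \tau < t_0 .
\]

Suppose that $t_0 \geq 5b$. Taking $\tau = b-1$ gives $m_{b-1} \leq 0.7\,m$. Hence $\mu_{3b-1} \leq 0.8\,m$, and taking $\tau = 3b-1$ gives $m_{3b-1} \leq 0.3\,m$. Hence $\mu_{5b-1} \leq 0.6\,m$, which is impossible.

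So $t_0 < 5b$, and $t_0m = O(u)$. The sections of the summands of $y_*L$ of degree at least $t_0$ form a narrow subspace of $U$, of codimension at most $t_0m$. We are therefore in case (ii) of Lemma~\ref{tworules}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
We have $h^1(L) \geq h - 6u - 1$, so Lemma~\ref{numerics} shows that $L$ satisfies \eqref{small}. Take $y$ as in Lemma~\ref{pencil}. Let $k$ be its degree and $m$ the rank of $U$ over $\CC(y)$. By Lemma~\ref{path}, we may assume that $k < 2m$.

Then $U^2$ spans $F$ over $\CC(y)$. Otherwise $U$ would be orthogonal to $vU$ under the trace form, for some nonzero $v \in F$, and this would force $2m \leq k$. So $y_*L^2$ is generically generated by its sections, and $H^1(L^2) = 0$. Lemma~\ref{numerics} gives $g = 2d - 3h + O(u)$. On the other hand, $g > \pi(d,h+u-1) \geq 3(d-1) - 6(N+u)$. Together with the lower bound on $d$, this yields
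\[
d = 3h + O(u), \qquad g = 3h + O(u).
\]

It follows that $M = K_C \otimes L^{-1}$ has degree $3h + O(u)$, and that $h^0(M) = h + O(u)$ and $h^1(M) = h$. Moreover $h^1(M^2) = h^0(L \otimes M^{-1}) = O(u)$, because $L \otimes M^{-1}$ has degree $O(u)$. By Riemann--Roch, $M$ satisfies \eqref{small}. The trace of a holomorphic differential to $\PP^1$ is zero, so $H^0(M)$ has rank at most $k-m < k/2$ over $\CC(y)$. By Lemma~\ref{path}, $M$ is ruled.

Let $\varphi \colon C \to B$ and $E \subseteq \varphi_*M$ be the resulting map and sheaf, and let $a = \deg\varphi$. By \eqref{adjunction},
\[
g \leq (a-1)(3 - a/2)\,h + O(a^2u).
\]
Since $g = 3h + O(u)$, we conclude that $a \leq 4$.

Duality gives a generically surjective map $\varphi_*L \to E^\vee \otimes K_B$. Its target has $h^1(E) = O(u)$ sections, because $E$ is globally generated and $B$ has genus $O(u)$. So $U$ has a subspace $U'$ of codimension $O(u)$ whose rank over $\CC(B)$ is at most $a-2$. If $U'$ is narrow, we are done by Lemma~\ref{tworules}(ii).

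Otherwise $a = 4$, and after scaling, $U'$ spans $\langle 1,z \rangle$ over $\CC(B)$, where $z$ has degree $4$. If $U \subseteq \langle 1,z \rangle$, we are done by Lemma~\ref{tworules}(i). So let $s \in U$ lie outside $\langle 1,z \rangle$. Then $s$ and $sz$ do not both lie in $\langle 1,z,z^2 \rangle$, and therefore
\[
X = \{v \in U' : sv \in \langle 1,z,z^2 \rangle\}
\]
is narrow. The argument for \eqref{square} shows that $\dim (U')^2 \geq 3\dim U' - 3$. Hence the codimension of $X$ in $U'$ is at most $\dim U^2 - \dim (U')^2 = O(u)$, and Lemma~\ref{tworules}(ii) applies once more.
\end{proof}

\section{Proof of the main theorem}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{main}]
The existence statements, including those about smoothness, follow from Propositions~\ref{existS}, \ref{existT}, and~\ref{existBN}. For the converse, suppose that a curve passes through $n > \max(\nBN,n_T,n_S)$ general points, and use the notation of Section~\ref{S:count}. By Proposition~\ref{composed}, $|M|$ is birational, so Proposition~\ref{birational} applies.

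Under hypothesis (a) we have $e < d$, and so
\[
\frac{30d}{r} \leq d - g \leq 6\alpha + 5 \leq \frac{24d}{r} + 5 .
\]
This contradicts $d \geq 10r$.

Now assume hypothesis (b), and put $u = \alpha+1$. Then $g \geq d-6u$, and the definition of $h_S$ gives
\[
g > \pi(d,h+u-1) = \pi(d,h_S) \geq \frac{(d-1)^2}{2h_S} - \frac{d-1}{2}.
\]
Since $d \leq 2g$, it follows that $h_S \geq d^2/(5g)$. We also have $\alpha \leq 8g/r$ and $h_S > r$. Therefore
\[
\frac{u}{h_S} \leq \frac{40g^2}{rd^2} + \frac1r \leq \frac{44g^2}{rd^2} \leq 44c^2 .
\]
So by choosing $c$ small, we make $u/h$ as small as we like. By Proposition~\ref{structure}, $L$ is ruled. Let $a \geq 3$, $\gamma = O(u)$, and $E$ be as in \eqref{adjunction}. Since $f$ is birational, the sections defining it generically generate $E$, and Lemma~\ref{envelope} applies.

If $H^1(E) \neq 0$, then since $\deg E \geq h-2$ and $\gamma = O(u)$, we get
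\[
(r-2)n \leq (r+1)h + 10(\gamma-1) - \deg E \leq (r+1)h_S - 7 .
\]
If $H^1(E) = 0$, then $\deg E = h-2+2\gamma$. As $a \leq \binom{a}{2}$, inequality \eqref{adjunction} gives
\[
g \leq (a-1)(d-1) - \binom{a}{2}(h+\gamma-2) \leq \pi(d,h+\gamma-1).
\]
Hence $h + \gamma \leq h_S$, and
\[
(r-2)n \leq (r+1)h + 7(\gamma-1) \leq (r+1)h_S - 7 .
\]
In both cases $n \leq n_S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{regimes}]
We have
\[
\frac{h_T}{d} \to \frac{3-2\lambda}{4} \qquad \text{and} \qquad \frac{h_S}{d} \to \max_{a \geq 2} \frac{2(a-1-\lambda)}{a(a-1)},
\]
and the maximum is attained at $a = \lceil 2\lambda \rceil + 1$. So the three expressions in the statement are the limits of $\nBN/d$, $n_T/d$, and $n_S/d$. The first two, together with the third for $a = 3$, are linear functions of $\lambda$ with increasing slopes. The first meets the second at $\lambda_0$, and the second meets the third at $\frac12 + \frac3r > \lambda_0$. The result now follows from Theorem~\ref{main}.
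\end{proof}

\end{document}
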